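\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cv}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{The inner ball condition for partial balayage in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the open set that is filled when a positive measure is spread out to density one. Gustafsson and Sakai proved that in the Euclidean plane this set is a union of disks with centers in the convex hull of the support of the measure. We prove the corresponding statement in every dimension, in Euclidean space as well as on the sphere and in hyperbolic space. It gives a sharp bound on the curvature of the free boundary.

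The proof replaces the measure by a mother body on a hyperplane, and shows that the solution of the resulting obstacle problem is a convex function in suitable coordinates.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Main result}

Let $M$ be one of the spaces $\R^n$, $\S^n$, $\Hy^n$ with $n\geq2$, of constant curvature $\kappa=0,1,-1$, respectively. We write $d$ for the distance, $m$ for the volume, $\Delta=\operatorname{div}\operatorname{grad}$ for the Laplacian, and $B(c,r)$ for the open ball, which is empty if $r=0$. Functions are identified with measures by means of $m$. Throughout, $\mu$ is a finite positive measure on $M$ with compact support. On the sphere we assume $\mu(M)<m(M)$.

\emph{Partial balayage} spreads $\mu$ out until its density is at most one. It is defined in terms of the class
\begin{equation}\label{eq:class}
\F(\mu)=\{v\in L^1_{\rm loc}(M): v\geq0,\ \Delta v\leq 1-\mu\},
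\end{equation}
where $\Delta v$ is taken in the sense of distributions. A function in this class is locally the sum of a smooth function and a superharmonic function, and we always use this lower semicontinuous version. The class has a smallest element $u=u_\mu$, which has compact support. The bounded open set
\[
\Omega=\Omega_\mu=\{u_\mu>0\}
\]
is the \emph{saturated set}, and
\begin{equation}\label{eq:structure}
\Delta u=1-\mu\ \text{ in }\Omega,\qquad \Delta u=\one_\Omega\ \text{ in }M\setminus\supp\mu,\qquad m(\Omega)\leq\mu(M).
\end{equation}
These facts are standard, see \cite{GS94,GR18}. Proofs that cover the three geometries are included in Lemma \ref{lem:scheme} and in the appendix.

If $\mu$ is a finite sum of point masses, then $\Omega$ is its quadrature domain for subharmonic functions \cite{Sakai}. The same construction gives the weak solution of the Hele-Shaw problem with injection \cite{GS94} and the scaling limits of several aggregation models \cite{LP10}. On $\S^2$ it gives the complement of the droplet for an external field of point charges \cite{GR18}. That droplet is known explicitly in some cases \cite{BDSW,CK19,CK22,LD21}, but for a general measure one has to look for geometric properties that hold without a formula.

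Such properties are expressed in terms of the \emph{convex hull} $C$ of $\supp\mu$. This is the intersection of all closed half-spaces that contain $\supp\mu$. On the sphere the half-spaces are hemispheres, and $C=M$ if there is no such hemisphere. For $M=\R^n$, Gustafsson and Sakai \cite{GS94} proved the following.
\begin{itemize}
\item[(GS)] Near each point of $\partial\Omega\setminus C$, the boundary is a real analytic hypersurface with $\Omega$ on one side, and the inward normal ray at the point meets $C$.
\end{itemize}
This restricts the normal but does not bound the curvature. In $\R^2$ the same authors obtained the sharp second order statement, known as the \emph{inner ball condition}: $\Omega$ is a union of disks with centers in $C$. They gave two proofs \cite{GS03,GS04}, and both are specific to the plane. To our knowledge it has remained open whether the inner ball condition holds for $n\geq3$. We show that it does, and that it also holds in the curved spaces, where it appears to be new even for $n=2$.

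\begin{theorem}\label{thm:main}
Let $M$ be $\R^n$, $\S^n$ or $\Hy^n$ with $n\geq2$, and put $\rho(c)=\dist(c,M\setminus\Omega)$. Then
\begin{equation}\label{eq:main}
\Omega=\bigcup_{c\in C}B(c,\rho(c)).
\end{equation}
\end{theorem}

No regularity of $\mu$ or of $\partial\Omega$ is assumed. In Euclidean space the theorem has the following consequence. Curvatures are signed so that they are positive for a ball.

\begin{corollary}\label{cor:curvature}
Let $M=\R^n$. For $p\in\partial\Omega\setminus C$, let $t(p)$ be the distance from $p$ to $C$ along the inward normal. Then every principal curvature of $\partial\Omega$ at $p$ is at most $1/t(p)$. Moreover, the inward normals from two different points of $\partial\Omega\setminus C$ do not meet before they reach $C$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:main} to points of $\Omega$ that tend to $p$. Since $C$ is compact, we find $c\in C$ with $|p-c|\leq\rho(c)$, and equality holds because $p\notin\Omega$. So the ball $B(c,|p-c|)$ lies in $\Omega$ and touches $\partial\Omega$ at $p$. Hence $c$ is on the inward normal, and the principal curvatures are at most $1/|p-c|\leq1/t(p)$. Every point of the segment $[p,c)$ has $p$ as its only nearest point in $\R^n\setminus\Omega$, which gives the last statement.
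\end{proof}

The bound is attained when $\mu$ is a point mass. We return to the case of equality in Proposition \ref{prop:equality}.

\subsection{A mother body on a mirror}

Our first step resembles an idea from the work of Criado del Rey and Kuijlaars \cite{CK19} on two equal charges on $\S^2$. They describe the droplet by a positive measure on a great circle of symmetry, called a \emph{mother body}. Its potential agrees with that of the droplet outside the droplet and dominates it inside \cite[Theorem 1.2]{CK19}, so that the droplet can be recovered from a new extremal problem whose charges all lie on that circle.

For a general $\mu$ there is no symmetry, and a mother body cannot be computed. However, we can create the symmetry by doubling one part of $\Omega$, and then the position and the positivity of the mother body are all that we need.

A \emph{mirror} is a complete totally geodesic hypersurface $H\subset M$. It bounds two closed half-spaces $M^+$ and $M^-$. We write $\bar x$ for the reflection of $x$ in $H$.

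\begin{theorem}\label{thm:mother}
Suppose that $\supp\mu\subset M^-$. Then
\begin{equation}\label{eq:reflection}
u_\mu(x)\leq u_\mu(\bar x),\qquad x\in M^+.
\end{equation}
Let $\widetilde\Omega$ be the union of $\Omega\cap M^+$ and its reflection. There is a positive measure $\nu$ with compact support in $H$ and $\nu(M)\leq\mu(M)$, such that
\begin{equation}\label{eq:mother}
u_\nu=u_\mu\ \text{ on }M^+,\qquad \Omega_\nu=\widetilde\Omega,\qquad \Delta u_\nu=\one_{\widetilde\Omega}-\nu .
\end{equation}
\end{theorem}

Up to normalization, $u_\nu$ is the difference between the potentials of $\nu$ and of $\widetilde\Omega$. It is positive in $\widetilde\Omega$ and zero outside, so $\nu$ is a mother body in the sense just described. In $\R^n$, the inequality \eqref{eq:reflection} and a reduction of this kind go back to \cite{GS94}.

\subsection{A convexity theorem}

We treat the three spaces together in the model
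\begin{equation}\label{eq:model}
M=\{(\xi,\tau)\in\R^n\times[0,\infty): |\xi|^2+\kappa\tau^2=2\tau\},
\end{equation}
with the metric induced by $|d\xi|^2+\kappa\,d\tau^2$. For $\kappa=\pm1$ this is the usual sphere or hyperboloid, translated by one unit. For $\kappa=0$ it is $\R^n$, with $\xi=x$ and $\tau=|x|^2/2$. After an isometry we may assume that $H=\{\xi_n=0\}$ and $M^+=\{\xi_n\geq0\}$. We write $\xi=(\xi',\xi_n)$ and put
\begin{equation}\label{eq:pi}
\pi(\xi,\tau)=(\xi',\tau),\qquad q(\xi',\tau)=2\tau-\kappa\tau^2-|\xi'|^2.
\end{equation}
Then $\pi$ is a homeomorphism from $M^+$ onto the closed convex set
\[
P=\{y=(\xi',\tau)\in\R^n:\ \tau\geq0,\ q(y)\geq0\}.
\]
The main step in the proof of Theorem \ref{thm:main} is the following result.

\begin{theorem}\label{thm:convex}
Suppose that $\supp\mu\subset M^-$. Then $u_\mu=f\circ\pi$ on $M^+$, where $f:P\to[0,\infty]$ is convex and lower semicontinuous. In particular
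\begin{equation}\label{eq:K}
K=\pi(M^+\setminus\Omega)
\end{equation}
is a closed convex set.
\end{theorem}

For $M=\R^n$, the map $\pi$ takes the Poincar\'e half-space to a projective model of hyperbolic geometry. So the last statement says that the complement of $\Omega$ in $\{x_n>0\}$ is hyperbolically convex. For $n=2$ this is one of the formulations in \cite{GS03}. Since $K$ contains all points of $P$ with large $\tau$, it is the epigraph of a convex function. Thus
\[
\Omega\cap\{x_n>0\}=\{0<x_n<g(x')\},\qquad\text{where } g(x')^2+|x'|^2 \text{ is convex on }\R^{n-1}.
\]

On the sphere, $\pi$ is the orthogonal projection onto the plane of the mirror. Let $\sigma$ be a finite positive combination of point masses on $\S^2$, and let $U^\sigma(x)=-\int\log\|x-z\|\,d\sigma(z)$. The \emph{droplet} is the support of the logarithmic equilibrium measure in the external field $U^\sigma$.

\begin{corollary}\label{cor:droplet}
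If all charges lie in the closed hemisphere $M^-$, then the part of the droplet in $M^+$ has a convex orthogonal projection onto the plane of $H$. If all charges lie on the great circle $H$, then the droplet is the preimage of a convex set under this projection, and it has at most two components.
\end{corollary}

\begin{proof}
Let $s=\sigma(\S^2)$, $\mu=4\pi\sigma/(1+s)$ and $D=\S^2\setminus\Omega_\mu$. The function $u_\mu$ is infinite at the charges, so $\Delta u_\mu=\one_\Omega-\mu$ by \eqref{eq:structure}. Hence $\omega=\frac{1+s}{4\pi}\one_D$ is a probability measure, and $U^\sigma+U^\omega-\frac{1+s}2u_\mu$ has zero Laplacian and is constant. By the Frostman conditions, $\omega$ is the equilibrium measure.

By \eqref{eq:reflection} at least half of the area of $D$ lies in $M^+$. So the convex set $K$ has interior points and is the closure of its interior. It follows that $\supp\omega\cap M^+=D\cap M^+$, which projects onto $K$. The second statement follows by symmetry.
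\end{proof}

\begin{remark}
In \cite{CK19} the charges lie in the plane $x_1=0$. For large charges, the stereographic image of the droplet is an ellipse $\alpha x^2+\beta y^2\leq1$ with $0<\alpha<\beta$. The projection of this droplet onto the plane $x_1=0$ is the part of the unit disk given by
\[
(\beta-\alpha)x_2^2\leq(1-x_3)\bigl(1-\alpha-(1+\alpha)x_3\bigr),\qquad x_3<1,
\]
which is the convex side of one branch of a hyperbola. Their mother body lies in the plane $x_2=0$, so Theorem \ref{thm:convex} also applies with the droplet and its complement interchanged. Indeed, the closure of the complement projects onto the part of the disk where $(\beta-\alpha)x_1^2+(1+\beta)x_3^2-2x_3\leq\beta-1$, which is again convex.
\end{remark}

Finally, the curvature bound relative to a mirror can only be attained in the presence of rotational symmetry.

\begin{proposition}\label{prop:equality}
Let $M=\R^n$ and $\supp\mu\subset\{x_n\leq0\}$. Let $p\in\partial\Omega$ with $p_n>0$, and let $R$ be the distance from $p$ to $H$ along the inward normal. Then the principal curvatures at $p$ are at most $1/R$. If one of them equals $1/R$, then there is an $(n-2)$-dimensional plane in $H$ such that the generator of the rotations about it annihilates $u_\mu$ in the component of $\Omega\cap\{x_n>0\}$ adjacent to $p$.
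\end{proposition}

The result (GS) is used only for Corollary \ref{cor:curvature} and Proposition \ref{prop:equality}.

\subsection{Overview}

In section \ref{sec:prep} we construct $u_\mu$ by repeated averaging and truncation. This is a continuous version of the divisible sandpile, see \cite{LP10}. A property that survives both operations passes to $u_\mu$. We use this in section \ref{sec:mother} for the inequality \eqref{eq:reflection}, from which we obtain the mother body.

In section \ref{sec:convex} we use it for convexity. The potential of a point mass on the mirror is a convex function of $\pi(x)$, and truncation clearly preserves convexity. The main point is that averaging preserves it too, which follows from an explicit identity between kernels.

Theorem \ref{thm:main} is deduced in section \ref{sec:main} by two separation arguments, and Proposition \ref{prop:equality} is proved in section \ref{sec:equality}.

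\section{Preparation for the proofs}\label{sec:prep}

\subsection{Averaging operators}

For $x=(\xi,\tau)$ and $z=(\zeta,\upsilon)$ in $M$ we put
\begin{equation}\label{eq:ell}
\ell(x,z)=\tau+\upsilon-\kappa\tau\upsilon-\xi\cdot\zeta.
\end{equation}
This equals $d^2/2$, $1-\cos d$ or $\cosh d-1$ for $\kappa=0,1,-1$, where $d=d(x,z)$. So it is an increasing function of the distance. Let $w(t)=2t-\kappa t^2$. For functions of $t=\ell(\cdot,z)$, the volume element and the Laplacian are
\begin{equation}\label{eq:radial}
dm=|\S^{n-1}|\,w^{n/2-1}\,dt,\qquad \Delta g=w^{1-n/2}\bigl(w^{n/2}g'\bigr)'.
\end{equation}

For $0<h<1$ let $k(t)=c_h(h-t)_+^4$, where $c_h$ is chosen so that $\int k(\ell(x,z))\,dm(z)=1$. The function $k$ is nonincreasing, convex and of class $C^3$. Define
\begin{equation}\label{eq:gamma}
\gamma(t)=\int_t^h w(s)^{-n/2}\left(\int_s^h k(r)\,w(r)^{n/2-1}\,dr\right)ds,\qquad 0\leq t\leq h,
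\end{equation}
and $\gamma(t)=0$ for $t>h$. Since $w$ increases on $[0,h]$, the function $-\gamma'$ is nonnegative and nonincreasing. Thus $\gamma:[0,\infty)\to[0,\infty]$ is nonincreasing and convex. By \eqref{eq:radial} and the normalization of $k$,
\begin{equation}\label{eq:Deltagamma}
\Delta\,\gamma(\ell(\cdot,z))=k(\ell(\cdot,z))-\delta_z.
\end{equation}

We introduce the positive symmetric operators
\[
A_hv(x)=\int k(\ell(x,z))\,v(z)\,dm(z),\qquad \Gamma_h\nu(x)=\int\gamma(\ell(x,z))\,d\nu(z),
\]
and the constant $\eps_h=\Gamma_h1\in(0,\infty)$. Both $A_h$ and $\eps_h^{-1}\Gamma_h$ are averages over balls that shrink to a point as $h\to0$. By \eqref{eq:Deltagamma} we have $A_h\vphi-\vphi=\Gamma_h\Delta\vphi=\Delta\Gamma_h\vphi$ for test functions $\vphi$. By duality,
\begin{equation}\label{eq:meanvalue}
A_hv-v=\Gamma_h(\Delta v)\qquad\text{a.e.}
\end{equation}
whenever $v\in L^1_{\rm loc}$ and $\Delta v$ is a measure. The mean value property of superharmonic functions also gives
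\begin{equation}\label{eq:pointwise}
v(x)=\lim_{h\to0}A_hv(x)\qquad\text{for every }x\in M,\ v\in\F(\mu).
\end{equation}

\subsection{An approximation from below}

For fixed $h$ we define functions $M\to[0,\infty]$ by
\begin{equation}\label{eq:scheme}
v_0=0,\qquad v_{j+1}=\bigl(A_hv_j+\Gamma_h\mu-\eps_h\bigr)_+.
\end{equation}
The sequence is increasing, and we denote its limit by $v^h$.

\begin{lemma}\label{lem:scheme}
The class $\F(\mu)$ has a smallest element $u$. It has compact support and satisfies $\Delta u\geq-\mu$. Moreover $v^h\leq u$ a.e., and $v^h\to u$ in $L^1(M)$ as $h\to0$. Consequently
\begin{equation}\label{eq:double}
u(x)=\lim_{h'\to0}\ \lim_{h\to0}\ A_{h'}v^h(x)\qquad\text{for every }x\in M.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\mu\neq0$. We first find an element of $\F(\mu)$ with compact support. Choose $h_0$ such that the ball $\{\ell(\cdot,z)<h_0\}$ has volume $\mu(M)$. Formula \eqref{eq:gamma}, with $h_0$ in place of $h$ and $1$ in place of $k$, gives a function $\gamma_0\geq0$ that vanishes for $t\geq h_0$ and satisfies
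\[
\Delta\,\gamma_0(\ell(\cdot,z))=\one_{\{\ell(\cdot,z)<h_0\}}-\mu(M)\,\delta_z .
\]
So $v_*=\mu(M)^{-1}\int\gamma_0(\ell(\cdot,z))\,d\mu(z)$ belongs to $\F(\mu)$. It is integrable and has compact support.

For any $v\in\F(\mu)$, \eqref{eq:meanvalue} gives $v\geq A_hv+\Gamma_h\mu-\eps_h$ a.e. By induction $v_j\leq v$ a.e., and so
\begin{equation}\label{eq:below}
0\leq v^h\leq v\quad\text{a.e., for every }v\in\F(\mu).
\end{equation}
By monotone convergence $v^h=(A_hv^h+\Gamma_h\mu-\eps_h)_+$, and hence
\[
-\Gamma_h\mu\leq A_hv^h-v^h\leq\eps_h-\Gamma_h\mu\qquad\text{a.e.}
\]
We integrate this against a test function $\vphi\geq0$ and divide by $\eps_h$, to obtain
\begin{equation}\label{eq:tested}
-\int\frac{\Gamma_h\vphi}{\eps_h}\,d\mu\leq\int v^h\,\frac{\Gamma_h\Delta\vphi}{\eps_h}\,dm\leq\int\vphi\,dm-\int\frac{\Gamma_h\vphi}{\eps_h}\,d\mu.
\end{equation}
As $h\to0$, the two quotients converge uniformly to $\vphi$ and $\Delta\vphi$.

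Since $0\leq v^h\leq v_*$, every sequence $h\to0$ has a subsequence along which $v^h$ converges weakly in $L^1$ to some $u\geq0$. By \eqref{eq:tested} we have $-\mu\leq\Delta u\leq1-\mu$, so that $u\in\F(\mu)$. By \eqref{eq:below}, $u$ is the smallest element. In particular it does not depend on the subsequence, and $u\leq v_*$ has compact support. Finally $v^h\leq u$ a.e., so weak convergence implies convergence in $L^1$. Together with \eqref{eq:pointwise} this gives \eqref{eq:double}.
\end{proof}

\section{Proof of Theorem \ref{thm:mother}}\label{sec:mother}

\begin{proof}[Proof of \eqref{eq:reflection}]
For $x,z\in M^+$ we have $\ell(x,z)\leq\ell(x,\bar z)=\ell(\bar x,z)$. Call a function $v$ \emph{ordered} if $v(x)\leq v(\bar x)$ for all $x\in M^+$. Since $\gamma$ is nonincreasing and $\supp\mu\subset M^-$, the function $\Gamma_h\mu$ is ordered. If $v$ is integrable and ordered, then for $x\in M^+$,
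\[
A_hv(\bar x)-A_hv(x)=\int_{M^+}\bigl[k(\ell(x,z))-k(\ell(x,\bar z))\bigr]\bigl[v(\bar z)-v(z)\bigr]\,dm(z)\geq0,
\]
so $A_hv$ is ordered. It follows that all functions in \eqref{eq:scheme} are ordered, and so are $v^h$ and $A_{h'}v^h$. By \eqref{eq:double}, $u_\mu$ is ordered.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mother}]
Write $u=u_\mu$ and put $\tilde u(x)=\min\{u(x),u(\bar x)\}$. By \eqref{eq:reflection}, $\tilde u$ is the even extension of $u|_{M^+}$, and $\{\tilde u>0\}=\widetilde\Omega\subset\Omega$.

The minimum of two superharmonic functions is superharmonic. After subtracting a local smooth solution of $\Delta v=1$, this shows that $1-\Delta\tilde u$ is a positive measure. Let $\nu$ be its restriction to $H$. It has compact support, because $\tilde u$ has compact support and $m(H)=0$. Outside $H$ we have $\Delta\tilde u=\one_{\widetilde\Omega}$, by \eqref{eq:structure} and symmetry. Therefore
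\begin{equation}\label{eq:utilde}
\Delta\tilde u=\one_{\widetilde\Omega}-\nu\qquad\text{on }M.
\end{equation}
Integration gives $\nu(M)=m(\widetilde\Omega)\leq m(\Omega)\leq\mu(M)$, so $u_\nu$ is defined. By \eqref{eq:utilde} we have $\tilde u\in\F(\nu)$, and thus $u_\nu\leq\tilde u$.

For the opposite inequality we show that $\Delta(u_\nu-\tilde u)\leq0$. Outside $H$ this measure equals $\one_{\Omega_\nu}-\one_{\widetilde\Omega}$ by \eqref{eq:structure}, and $\Omega_\nu\subset\widetilde\Omega$. On $H$ we have $\Delta u_\nu|_H\leq-\nu=\Delta\tilde u|_H$. Hence the nonnegative function $v=(u-\tilde u)+u_\nu$ satisfies $\Delta v\leq\Delta u\leq1-\mu$. The minimality of $u$ gives $v\geq u$, that is, $u_\nu\geq\tilde u$ a.e.

Thus $u_\nu=\tilde u$ a.e., and then everywhere by \eqref{eq:pointwise}. Now \eqref{eq:mother} follows from \eqref{eq:utilde}.
\end{proof}

\section{Proof of Theorem \ref{thm:convex}}\label{sec:convex}

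For $y=(\xi',\tau)$ and $\eta=(\zeta',\upsilon)$ in $\R^n$ let
\[
b(y,\eta)=\tau+\upsilon-\kappa\tau\upsilon-\xi'\cdot\zeta'.
\]
This function is symmetric and affine in each variable, and $b(y,y)=q(y)$. For $x=(\xi,\tau)$ and $z=(\zeta,\upsilon)$ in $M$ we have
\begin{equation}\label{eq:ellb}
\ell(x,z)=b(\pi x,\pi z)-\xi_n\zeta_n,\qquad \xi_n^2=q(\pi x).
\end{equation}
In the coordinates $\eta=\pi z$, the volume element on each of $M^\pm$ is $d\eta/\sqrt{q(\eta)}$.

Let $\Cv$ be the set of functions $f\circ\pi$ on $M$, where $f:P\to[0,\infty]$ is convex and lower semicontinuous. It is closed under sums, under increasing limits, and under the map $v\mapsto(v-\eps)_+$ for $\eps>0$.

\begin{lemma}\label{lem:source}
If $\nu$ is a finite positive measure on $H$, then $\Gamma_h\nu\in\Cv$.
\end{lemma}

\begin{proof}
For $z\in H$, \eqref{eq:ellb} shows that $\ell(x,z)=b(\pi x,\pi z)$ is an affine function of $\pi x$. Since $\gamma$ is convex and lower semicontinuous, $\gamma(\ell(\cdot,z))\in\Cv$. Integration in $z$ preserves convexity, and it preserves lower semicontinuity by Fatou's lemma.
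\end{proof}

\begin{lemma}\label{lem:average}
If $v\in\Cv$, then $A_hv\in\Cv$.
\end{lemma}

\begin{proof}
A nonnegative lower semicontinuous convex function on $P$ is an increasing limit of functions $\max(0,a_1,\dots,a_j)$ with affine $a_i$. Each of these is a locally uniform limit of smooth nonnegative convex functions on $\R^n$. So we may assume that $v=f\circ\pi$ with $f$ smooth and convex on $\R^n$. Then $A_hv$ is even and continuous, and $A_hv=F\circ\pi$ with $F$ continuous on $P$. It suffices to show that $\partial_e^2F\geq0$ in the interior of $P$, for every vector $e\in\R^n$.

For $y,\eta$ in the interior of $P$ and $-1\leq\theta\leq1$ we write
\[
r=\sqrt{q(y)},\qquad s=\sqrt{q(\eta)},\qquad \ell_\theta=b(y,\eta)-\theta rs,
\]
and we define three kernels
\begin{align}
K_0(y,\eta)&=\frac{k(\ell_1)+k(\ell_{-1})}{s},\nonumber\\
K_1(y,\eta)&=\frac{k(\ell_1)-k(\ell_{-1})}{r}=-s\int_{-1}^1k'(\ell_\theta)\,d\theta,\label{eq:kernels}\\
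K_2(y,\eta)&=\frac{s^3}{2}\int_{-1}^1k''(\ell_\theta)(1-\theta^2)\,d\theta.\nonumber
\end{align}
Adding the contributions of $M^+$ and $M^-$, we get from \eqref{eq:ellb}
\begin{equation}\label{eq:F}
F(y)=\int_PK_0(y,\eta)f(\eta)\,d\eta.
\end{equation}
Let $\partial_y$ and $\partial_\eta$ denote the derivatives in the direction $e$ with respect to $y$ and $\eta$. We claim that
\begin{equation}\label{eq:ladder}
\partial_yK_0=-\partial_\eta K_1,\qquad \partial_yK_1=-\partial_\eta K_2.
\end{equation}

To prove this, put $r_e=\partial_yr$ and $s_e=\partial_\eta s$. Since $b$ is symmetric and affine in each variable, we have $\partial_yb=\frac12\partial_eq(\eta)=ss_e$, and similarly $\partial_\eta b=rr_e$. Therefore
\begin{equation}\label{eq:dell}
\partial_y\ell_\theta=s(s_e-\theta r_e),\qquad \partial_\eta\ell_\theta=r(r_e-\theta s_e).
\end{equation}
The first expression for $K_1$ now gives
\[
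\partial_\eta K_1=\sum_{\theta=\pm1}\theta\,k'(\ell_\theta)(r_e-\theta s_e)=-\sum_{\theta=\pm1}k'(\ell_\theta)(s_e-\theta r_e)=-\partial_yK_0,
\]
which is the first identity. The second expression for $K_1$ gives
\begin{equation}\label{eq:dK1}
\partial_yK_1=-s^2\int_{-1}^1k''(\ell_\theta)(s_e-\theta r_e)\,d\theta,
\end{equation}
while
\begin{equation}\label{eq:dK2}
\partial_\eta K_2=\frac32s^2s_e\int_{-1}^1k''(\ell_\theta)(1-\theta^2)\,d\theta+\frac12rs^3\int_{-1}^1k'''(\ell_\theta)(r_e-\theta s_e)(1-\theta^2)\,d\theta.
\end{equation}
We have $rs\,k'''(\ell_\theta)=-\frac{d}{d\theta}k''(\ell_\theta)$. After an integration by parts, the last term in \eqref{eq:dK2} becomes
\[
\frac{s^2}2\int_{-1}^1k''(\ell_\theta)\bigl[(3\theta^2-1)s_e-2\theta r_e\bigr]\,d\theta .
\]
Hence $\partial_\eta K_2=s^2\int_{-1}^1k''(\ell_\theta)(s_e-\theta r_e)\,d\theta$. In view of \eqref{eq:dK1} this proves \eqref{eq:ladder}.

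Now let $y$ range over a compact subset of the interior of $P$. Since $\ell_\theta\geq\ell_1$, and $\ell_1$ is the value of $\ell$ at the points of $M^+$ above $y$ and $\eta$, the kernels vanish for $\eta$ outside a fixed compact set. The kernels and the derivatives in \eqref{eq:ladder} are $O(1/s)$, which is locally integrable on $P$. So we may differentiate under the integral sign. Moreover $K_1=O(s)$ and $K_2=O(s^3)$ vanish on $\partial P$, so integration by parts along the lines parallel to $e$ produces no boundary terms. From \eqref{eq:F} and \eqref{eq:ladder} we obtain
\[
\partial_eF(y)=\int_PK_1(y,\eta)\,\partial_ef(\eta)\,d\eta,\qquad
\partial_e^2F(y)=\int_PK_2(y,\eta)\,\partial_e^2f(\eta)\,d\eta.
\]
Since $k$ is convex, $K_2\geq0$. Thus $\partial_e^2F\geq0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
By Theorem \ref{thm:mother} we may replace $\mu$ by the mother body $\nu$ on $H$. By Lemmas \ref{lem:source} and \ref{lem:average}, all functions in the iteration \eqref{eq:scheme} for $\nu$ belong to $\Cv$. Hence so do $v^h$ and $A_{h'}v^h$. Convexity is preserved under pointwise limits, so \eqref{eq:double} gives $u_\nu=f\circ\pi$ with $f$ convex on $P$. The function $f$ is lower semicontinuous because $u_\nu$ is. Finally $K=\{f\leq0\}$ is closed and convex.
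\end{proof}

\begin{remark}\label{rem:operator}
Lemma \ref{lem:average} is the integrated form of a commutation rule. Let $E=y\cdot\nabla$ and let $\Delta'$ be the Euclidean Laplacian in $\xi'$. Then $\Delta(f\circ\pi)=(L_nf)\circ\pi$, where
\begin{equation}\label{eq:L}
L_N=\Delta'+(2E+N)\partial_\tau-\kappa E(E+N-1).
\end{equation}
From $\partial_eE=(E+1)\partial_e$ we get, for every constant direction $e$,
\begin{equation}\label{eq:commute}
\partial_eL_N=(L_{N+2}-\kappa N)\,\partial_e .
\end{equation}
Thus each derivative raises the dimension by two. For $\kappa=0$ and the direction $\partial_\tau$, this is the classical recursion of axially symmetric potential theory \cite{Weinstein}. On the sphere it is related to the differentiation formula for Gegenbauer polynomials. Controlling the sign of pure second derivatives in the obstacle problem is an idea of Caffarelli, who proved that global solutions are convex in the Cartesian coordinates, see \cite{Caffarelli}.
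\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first find balls with centers on a given mirror.

\begin{lemma}\label{lem:ball}
Suppose that $\supp\mu\subset M^-$. For every $x\in\Omega\cap M^+$ there is $c\in H$ with $d(x,c)<\rho(c)$.
\end{lemma}

\begin{proof}
By \eqref{eq:structure} we have $\Omega\neq M$, and then \eqref{eq:reflection} shows that $K$ is not empty. The point $\pi x$ lies outside the closed convex set $K$. So there is an affine function
\[
a(\xi',\tau)=\alpha+\beta\tau-\omega\cdot\xi'
\]
with $a(\pi x)<0$ and $a\geq0$ on $K$. The set $B=\{z\in M: a(\pi z)<0\}$ contains $x$ and is symmetric in $H$. We have $B\cap M^+\subset\Omega$, and therefore $B\subset\Omega$ by \eqref{eq:reflection}. In particular $B$ is bounded and $B\neq M$.

We check that $B$ is a ball with center on $H$. For $\kappa=1$ we only need that $(\omega,\beta)\neq0$. For $\kappa=0$ the boundedness of $B$ forces $\beta>0$. For $\kappa=-1$ it forces $\beta>|\omega|$, since otherwise the nonempty set $B$ would contain the far part of the geodesic ray from the origin in the direction $\omega$, or of any such ray if $\omega=0$. In each case it follows that there are $\lambda>0$ and $c=(\xi_c,\tau_c)\in H$ with
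\[
\beta=\lambda(1-\kappa\tau_c),\qquad \omega=\lambda\xi_c'.
\]
By \eqref{eq:ell}, $a\circ\pi$ differs from $\lambda\,\ell(\cdot,c)$ by a constant. So $B$ is an open ball with center $c$. It contains $x$ and lies in $\Omega$, and this gives $d(x,c)<\rho(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The union in \eqref{eq:main} is contained in $\Omega$. Conversely, fix $x\in\Omega$. Then $\mu\neq0$ and $C$ is not empty. We have to show that $C$ meets the set
\begin{equation}\label{eq:Z}
Z=\{c\in M: d(x,c)<\rho(c)\}=\bigcap_{p\in M\setminus\Omega}\{c\in M:\ \ell(x,c)<\ell(p,c)\}.
\end{equation}
The first description shows that $Z$ is open and contains $x$.

We use the homogeneous coordinates $\hat c=(1-\kappa\tau_c,\xi_c)\in\R^{n+1}$. In these coordinates the mirrors and the half-spaces of $M$ are cut out by linear functionals, and the cone $\{\lambda\hat c:\lambda\geq0,\ c\in M\}$ is convex. By \eqref{eq:ell}, the difference $\ell(p,c)-\ell(x,c)$ is a linear function of $\hat c$. Hence
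\[
\widehat Z=\{\lambda\hat c:\lambda>0,\ c\in Z\},\qquad \widehat C=\{\lambda\hat c:\lambda\geq0,\ c\in C\}
\]
are convex cones, and $\widehat Z$ is open.

Suppose that $Z\cap C=\emptyset$. Then the two cones are disjoint, and there is a linear functional $\Lambda$ with $\Lambda>0$ on $\widehat Z$ and $\Lambda\leq0$ on $\widehat C$. Since $M$ is connected, the set $H=\{c\in M:\Lambda(\hat c)=0\}$ is not empty, and so it is a mirror. With $M^+=\{c\in M:\Lambda(\hat c)\geq0\}$ we have $\supp\mu\subset M^-$ and $x\in M^+$. By Lemma \ref{lem:ball} there is a point in $H\cap Z$. This is impossible, because $\Lambda$ vanishes on $H$ and is positive on $\widehat Z$. The theorem is proved.
\end{proof}

\section{Proof of Proposition \ref{prop:equality}}\label{sec:equality}

The inward normal at $p$ reaches $H$ no later than it reaches $C$. So $R\leq t(p)$, and the inequality follows from Corollary \ref{cor:curvature}.

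Suppose that a principal curvature equals $1/R$. Let $W$ be the image under $\pi$ of the component of $\Omega\cap\{x_n>0\}$ adjacent to $p$, and let $y_0=\pi p$. On $\{x_n>0\}$ the map $\pi$ is an analytic diffeomorphism. By (GS), near $y_0$ we can write $W=\{G>0\}$ with $G$ analytic and $\nabla G\neq0$. The function $u_\mu$ is $C^1$ near $p$, has zero Cauchy data on $\partial\Omega$ and satisfies $\Delta u_\mu=1$ in $\Omega$ near $p$. By the theorems of Cauchy--Kovalevskaya and Holmgren, the function $f$ of Theorem \ref{thm:convex} has the form
\[
f=\psi G^2\qquad\text{in }W\text{ near }y_0,
\]
with $\psi$ analytic and positive near $y_0$.

The sphere of radius $R$ that touches $\partial\Omega$ from the inside at $p$ has its center on $H$. So $\pi$ maps it into the tangent hyperplane of $\partial W$ at $y_0$. By assumption this sphere has second order contact with $\partial\Omega$ in some direction. Hence there is a vector $e=(e',e_\tau)\neq0$ with $G_e(y_0)=G_{ee}(y_0)=0$, where subscripts on $G$, $\psi$ and $f$ denote derivatives. Every term in
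\begin{equation}\label{eq:fee}
f_{ee}=2\psi G_e^2+2\psi GG_{ee}+4\psi_eGG_e+\psi_{ee}G^2
\end{equation}
then vanishes at $y_0$ together with its gradient.

The operators \eqref{eq:L} are elliptic in the interior of $P$, with analytic coefficients and no term of order zero. From $L_nf=1$ and \eqref{eq:commute} with $\kappa=0$ we get
\[
L_{n+2}f_e=0,\qquad L_{n+4}f_{ee}=0\qquad\text{in }W.
\]
Since $f_{ee}\geq0$ by Theorem \ref{thm:convex}, the strong maximum principle and Hopf's lemma at $y_0$ give $f_{ee}=0$ in $W$. By \eqref{eq:fee}, $G_e$ vanishes on $\partial W$ near $y_0$. Therefore $f_e=2\psi GG_e+\psi_eG^2=O(G^2)$ has zero Cauchy data there. It follows that $f_e=0$ near $y_0$, and then in all of $W$ by analyticity.

In the original coordinates,
\[
x_n\partial_e=x_n\,e'\cdot\nabla_{x'}+(e_\tau-e'\cdot x')\,\partial_{x_n}.
\]
If $e'=0$, then $u_\mu$ would be a positive constant on each vertical segment in the component. This is impossible, since $u_\mu$ tends to zero at the upper end of a maximal such segment. So $e'\neq0$, and $x_n\partial_e$ generates the rotations about the plane $\{x_n=0,\ e'\cdot x'=e_\tau\}$. This completes the proof. \qed

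\appendix
\section{Proof of \eqref{eq:structure}}

By Lemma \ref{lem:scheme}, both $\lambda=1-\mu-\Delta u$ and $\mu+\Delta u$ are positive measures.

Let $x\in\Omega$. Choose $a>0$ and a small ball $B$ around $x$ such that $u\geq2a$ in $B$, and such that the solution of $\Delta\psi=1$ in $B$ with zero boundary values satisfies $-a\leq\psi\leq0$. Let $V$ be the Green potential in $B$ of $\lambda|_B$, extended by zero. Then $\Delta V\geq-\lambda|_B$ on $M$, and so $\Delta(u-V)\leq1-\mu$. In $B$, the function $u-\psi$ is superharmonic with Riesz measure $\lambda+\mu$, and it is at least $2a$. The Riesz decomposition gives $u-\psi\geq V+2a$, so that $u-V\geq a$ in $B$. Thus $u-V\in\F(\mu)$. By minimality $V=0$, and therefore $\lambda(B)=0$. This proves that $\Delta u=1-\mu$ in $\Omega$.

The positive measure $\mu+\Delta u$ has total mass $\mu(M)$ and equals $m$ on $\Omega$. Hence $m(\Omega)\leq\mu(M)$.

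Finally, outside $\supp\mu$ we have $0\leq\Delta u\leq1$. So $u$ belongs to $W^{2,p}_{\rm loc}$ there for every finite $p$, and $\Delta u=0$ a.e.\ on the set where $u=0$. It follows that $\Delta u=\one_\Omega$ in $M\setminus\supp\mu$. \qed

\end{document}
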